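\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
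\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Spin parity and genus of isoresidual curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoresidual fibration, Translation surfaces, Spin structures, Resonance arrangement, Stable reduction}

\begin{document}

\begin{abstract}
Fixing the residues of a one-form on the Riemann sphere with two zeros and $p$ poles of prescribed orders defines a curve with a canonical translation structure. For generic residues, Chen, Gendron, Prado and Tahar computed the stratum of this translation surface and asked which connected component contains it. We answer this question for every signature. When there is a choice of component, the spin parity is even for $p\geq5$, and it is given by an arithmetic formula for $p=3,4$. We then drop the genericity hypothesis and determine the singularities and the total spin parity for every nonzero configuration of residues. We also classify the generic isoresidual curves of genus zero, and we prove for all $p\geq3$ the conjecture of the same authors on the top term of the Euler characteristic.
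\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu=(a_1,\dots,a_n,-b_1,\dots,-b_p)$ be a partition of $-2$, with $a_i,b_j\geq1$ and $p\geq2$. The stratum $\cH(\mu)$ consists of the one-forms on $\mathbb{CP}^1$ whose labeled zeros and poles have these orders. Taking residues gives the \emph{residual map}
$$\res\colon\cH(\mu)\to\cR_p=\{\lambda\in\CC^p\mid\lambda_1+\dots+\lambda_p=0\},$$
whose fibers $\cF_\lambda$ are the \emph{isoresidual fibers}. We put $P=\{1,\dots,p\}$, and for $S\subset P$ we write $\lambda_S=\sum_{j\in S}\lambda_j$ and $b_S=\sum_{j\in S}b_j$.

\begin{defn}
A subset $S\subset P$ is \emph{balanced} if $\lambda_S=0$, and a set partition is balanced if all its blocks are. The \emph{resonance arrangement} $\cA_p$ is the set of configurations $\lambda$ having a nonempty proper balanced subset. The other configurations are called \emph{generic}.
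\end{defn}

For $n=1$ the fibers are finite. They were counted by Gendron and Tahar \cite{GT} for generic residues, and by Chen and Prado \cite{CP} for all residues. For $n=2$ the fibers are curves, and the differential of the relative period between the two zeros is a one-form $\omega_\lambda$ on $\cF_\lambda$. For generic $\lambda$, the main theorem of Chen, Gendron, Prado and Tahar \cite[Theorem~1.2]{CGPT} gives the zeros and poles of $\omega_\lambda$ on the compactified fiber. It also shows that all components of the fiber lie in a single connected component of a single stratum, independent of $\lambda$. That work leaves three questions open:
\begin{itemize}
\item to identify this stratum component by computing its spin parity (Open Problem~9.8);
\item to show that the genus is positive in the cases where the parity is needed (Open Problem~9.7);
\item to show that the Euler characteristic has degree exactly $p-1$ in the orders (Conjecture~5.3, checked there in one chamber).
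\end{itemize}

More recently, Chen, Mullane, Salter and Tahar \cite{CMST} proved that $\res$ is a topological fibration over each open flat of $\cA_p$. They also described the metric completions of the fibers in genus zero and bounded their Betti numbers from above.

In this paper we settle the three questions, and we extend the computation of the singularities and of the parity to resonant residues.

\subsection{Main results}

From now on $n=2$. We set
$$x_i=a_i+1,\qquad a=a_1+a_2,\qquad b=b_P=x_1+x_2 .$$
Let $\bF_\lambda$ be the smooth compactification of $\cF_\lambda$. The points of $\bF_\lambda\setminus\cF_\lambda$ are the \emph{punctures}. A signature or a differential is \emph{even} if all its orders are even. The \emph{parity} of an even differential $\xi$ on a possibly disconnected compact Riemann surface $X$ is
$$\Par(X,\xi)=h^0\big(X,\tfrac12\dv\xi\big)\bmod 2 .$$
For an odd integer $\kappa$ we put $\eps(\kappa)=(\kappa^2-1)/8$.

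For generic $\lambda$, it is shown in \cite[Section~9.3]{CGPT} that the stratum containing the components of $(\bF_\lambda,\omega_\lambda)$ is connected unless $p\geq3$, $\mu$ is even and the genus is positive. In that case the stratum has two components, distinguished by the parity. Our first theorem therefore identifies the stratum component for every $\mu$.

\begin{thm}\label{thm:generic}
Let $\mu$ be even, $p\geq3$ and $\lambda\in\cR_p\setminus\cA_p$. Then $\bF_\lambda$ is connected of positive genus, and its parity is as follows.
\begin{enumerate}
\item If $p\geq5$, then $\Par(\bF_\lambda,\omega_\lambda)=0$.
\item If $p\in\{3,4\}$, then
\begin{equation}\label{eq:generic}
\Par(\bF_\lambda,\omega_\lambda)\equiv\frac{a_1a_2}{4}+\sum_{(i,j)}\eps\big(\gcd(x_1-b_i,\,x_2-b_j)\big)\pmod 2 .
\end{equation}
For $p=3$, the sum is over the ordered pairs $i\neq j$ with $b_i<x_1$ and $b_j<x_2$. For $p=4$, it is over the ordered pairs $i\neq j$ such that $x_1-b_i$ lies between $b_k$ and $b_l$, where $\{i,j,k,l\}=P$.
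\end{enumerate}
\end{thm}

For instance, the parity is odd for $(2,2,-2,-2,-2)$ because of the first term, and for $(4,6,-2,-4,-6)$ because of the second.

Our second theorem has no genericity hypothesis. Call $A\subset P$ \emph{symmetric} if the residues $\lambda_j$, $j\in A$, are pairwise distinct and form a set stable under multiplication by $-1$. The empty set is symmetric. For $y$ odd and $\beta,\beta'$ even, put
$$\varphi(y;\beta,\beta')=\eps(\beta+\beta'-1)+\eps(y-\beta)+\eps(y-\beta').$$

\begin{thm}\label{thm:all}
For every $\mu=(a_1,a_2,-b_1,\dots,-b_p)$ and every $\lambda\in\cR_p\setminus\{0\}$, the form $\omega_\lambda$ is meromorphic on $\bF_\lambda$ and has the following properties.
\begin{enumerate}
\item Its zeros and poles are punctures. The numbers, orders and residues of the punctures are given by Proposition~\ref{prop:punctures}. In particular, each puncture that is not a pole comes from a balanced partition $\pi$ of $P$ and has order $\lcm\{b_S-1\mid S\in\pi,\ |S|\geq2\}-1$. We call these punctures \emph{collision points}.
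\item There are finitely many saddle connections between collision points, and each has period $\lambda_S$ for some $S\subset P$.
\item If $\mu$ is even, then $\omega_\lambda$ is even and
\begin{equation}\label{eq:all}
\Par(\bF_\lambda,\omega_\lambda)\equiv\sum_{o\in\bF_\lambda}\eps(1+\ord_o\omega_\lambda)+\sum_{A,B,\{S,T\}}\varphi(x_1-b_A;b_S,b_T)\pmod2 .
\end{equation}
The last sum is over the decompositions $P=A\sqcup B\sqcup S\sqcup T$, with $\{S,T\}$ unordered, such that $A$ and $B$ are symmetric, $b_A<x_1$, $b_B<x_2$, $|S|,|T|\in\{1,2\}$ and $\lambda_S\neq0$.
\end{enumerate}
\end{thm}

The positivity of the genus in Theorem~\ref{thm:generic} is a special case of the following classification.

\begin{thm}\label{thm:rational}
For $\lambda\in\cR_p\setminus\cA_p$, the components of $\bF_\lambda$ have genus zero if and only if one of the following holds:
\begin{enumerate}
\item $p=2$;
\item $p=3$, and $\mu$ has a simple zero or at least two simple poles;
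\item $a_1+a_2\leq3$.
\end{enumerate}
\end{thm}

Finally, on the cone $\mathcal{SP}_p$ of positive real vectors $(x_1,x_2,b_1,\dots,b_p)$ with $x_1+x_2=b_P$, define
\begin{equation}\label{eq:Theta}
\Theta=b^{p-1}-\sum_{S\subset P,\ b_S<x_1}\Big((x_1-b_S)\,x_1^{|S|-1}x_2^{p-|S|-1}+(-1)^{|S|}(x_1-b_S)^{p-1}\Big).
\end{equation}
The sum includes $S=\emptyset$. The function $\Theta$ is continuous, homogeneous of degree $p-1$, and polynomial in each chamber cut out by the walls $x_1=b_S$.

\begin{thm}\label{thm:top}
Let $p\geq3$ and $\lambda\in\cR_p\setminus\cA_p$. Then $-\chi(\bF_\lambda)=\Theta+O(b^{p-2})$, with an implied constant depending only on $p$. Moreover, there is a constant $C_p$ such that everywhere on $\mathcal{SP}_p$
$$\frac{2^{2-p}}{p-1}\ \leq\ \frac{\Theta}{b^{p-2}\min(x_1,\,x_2,\,b-\max_jb_j)}\ \leq\ C_p .$$
\end{thm}

This proves \cite[Conjecture~5.3]{CGPT} for all $p\geq3$. The case $p=2$ has to be excluded from that conjecture, because the fiber is then a sphere. The theorem also shows that the exponent in the Betti number bound of \cite{CMST} is sharp for two zeros and $p\geq3$.

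\begin{rmk}
A resonant fiber may be empty or disconnected, and \eqref{eq:all} gives the sum of the parities of its components. We do not classify these components; see \cite[Problem~5.2]{CY}. Example~\ref{ex:odd} shows that part (1) of Theorem~\ref{thm:generic} can fail for resonant residues.
\end{rmk}

To compute the parity, we move $\lambda$ in a pencil and apply Rokhlin's congruence to the resulting fibered surface. This expresses the parity of a general fiber through the curves that bubble off at the resonances. Those curves are abelian covers of odd degree of isoresidual curves with only two poles.

\subsection{Organization of the paper}

\begin{itemize}
\item In Section~\ref{sec:background}, we recall period coordinates and two counting formulas, and we normalize the parity so that it is invariant under odd abelian covers.
\item In Section~\ref{sec:translation}, we describe the translation structure for arbitrary residues and prove parts (1) and (2) of Theorem~\ref{thm:all}.
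\item In Section~\ref{sec:degeneration}, we compute the stable limit of generic isoresidual curves as the residues specialize.
\item In Section~\ref{sec:parity}, we prove the parity formulas of Theorems~\ref{thm:generic} and~\ref{thm:all}.
\item In Section~\ref{sec:genus}, which does not use Section~\ref{sec:parity}, we prove Theorems~\ref{thm:rational} and~\ref{thm:top}.
\end{itemize}

\section{Meromorphic differentials and spin structures}\label{sec:background}

In Sections~\ref{sec:background} to~\ref{sec:parity} we allow marked points of order $0$ and count them as zeros, so that $x_i\geq1$. Every stratum has at least three marked points. As in \cite{CGPT}, the residue at a pole means the period of a small positive loop around it. For a point $o$ of order $k$ we write $\kappa_o=k+1$. We use the notation $(y)_k=y(y-1)\cdots(y-k+1)$, and $b|_S$, $\lambda|_S$ denote the subtuples indexed by $S$.

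\subsection{Period coordinates}\label{sub:periods}

In genus zero, the residues and the relative periods between zeros are local coordinates on a stratum (see \cite[Section~2.2]{CGPT}). Hence $\res$ is a submersion. If there is a single zero, then $\res$ is \'etale. A differential with a single zero therefore has a nonzero residue, since otherwise its scalar multiples would form a curve in a fiber.

Suppose there are two zeros $z_1,z_2$. Then the period $\tau=\int_{z_1}^{z_2}\omega$ is a local coordinate on $\cF_\lambda$, and $\omega_\lambda=d\tau$. If $z_1=0$, $z_2=\infty$ and $\omega=c\,z^{a_1}\prod_j(z-q_j)^{-b_j}dz$, partial fractions give
\begin{equation}\label{eq:tau}
\tau=-\frac1{2\pi{\rm i}}\sum_j\lambda_j\log q_j+(\text{a rational function of }c,q_1,\dots,q_p).
\end{equation}
So $\omega_\lambda$ is an algebraic form that depends algebraically on $\lambda$. For $\lambda\neq0$, the curve $\cF_\lambda$ injects into $\mathcal M_{0,p+2}$. The fiber $\cF_0$ is a finite union of $\CC^*$-orbits. On each of them $\tau$ is both linear and a local coordinate, so $\tau\neq0$.

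When the stratum has to be specified, we write $\cF_\rho(y_1,y_2;\beta)$ for the fiber over $\rho$ in $\cH(y_1-1,y_2-1,-\beta_1,\dots,-\beta_k)$.

\subsection{Two counting formulas}

The number of $\CC^*$-orbits in $\cF_0(y_1,y_2;\beta)$ is
\begin{equation}\label{eq:Xi}
\Xi(y_1,y_2;\beta)=(k-1)!\,[z^{y_1}]\prod_{j=1}^k(z+\dots+z^{\beta_j-1});
\end{equation}
see \cite[Proposition~2.1]{CMSZ} and \cite[Section~2.6]{CGPT}. It equals $1$ for $k=1$ and $\min(y_1,y_2,\beta_1,\beta_2)-1$ for $k=2$. It is even for $k\geq3$.

By \cite[Theorem~1.2]{CP}, the number of differentials with a single zero, poles of orders $\beta_1,\dots,\beta_k$ ($k\geq2$) and residues $\rho$ is
\begin{equation}\label{eq:N}
N(\beta;\rho)=\sum_\pi(-1)^{|\pi|-1}(\beta_1+\dots+\beta_k-1)^{|\pi|-2}\prod_{S\in\pi}(\beta_S-1)_{|S|-1},
\end{equation}
where $\pi$ runs over the partitions that are balanced for $\rho$. For generic $\rho$ this is $(\beta_1+\dots+\beta_k-2)_{k-2}$.

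For a nonempty balanced set $S\subset P$, we put
$$w(S)=1\ \text{ if }|S|=1,\qquad w(S)=(b_S-1)\,N(b|_S;\lambda|_S)\ \text{ if }|S|\geq2 .$$
For $i=1,2$ and a nonempty set $I\subset P$ with $b_I\leq x_i$, we put
$$N_i(I)=N\big((b|_I,\,x_i-b_I+1);(\lambda|_I,\,-\lambda_I)\big),\qquad\alpha_i(I)=(x_i-b_I)N_i(I),$$
and we set $\alpha_i(\emptyset)=1$. For generic $\lambda$ we have $N_i(I)=(a_i)_{|I|-1}$.

\subsection{The normalized parity}

The parity of an even differential is constant in families with fixed orders. It is the Arf invariant of the quadratic form on $H_1(X,\ZZ/2)$ whose value on a simple loop is its index plus one \cite{At,Jo,Bo}. Note that $\eps(-\kappa)=\eps(\kappa)$, $\eps(1)=0$ and $\eps(\kappa\kappa')\equiv\eps(\kappa)+\eps(\kappa')\pmod 2$.

\begin{defn}
The \emph{normalized parity} of an even differential is
$$\Phi(X,\xi)=\Par(X,\xi)+\sum_{o\in X}\eps(\kappa_o)\ \in\ZZ/2 .$$
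For an open curve, we use its smooth compactification.
\end{defn}

The next lemma is essentially the abelian case of Serre's formula for covers with odd ramification \cite{Se}. Similar computations give the parity of $k$-differentials in genus zero \cite{CG,CCLOZ}.

\begin{lem}\label{lem:cover}
Let $f\colon Y\to X$ be a possibly disconnected branched Galois cover whose group is abelian of odd order. If $\xi$ is even, then $f^*\xi$ is even and $\Phi(Y,f^*\xi)=\Phi(X,\xi)$.
\end{lem}

\begin{proof}
Pulling back multiplies $\kappa$ by the ramification index, which is odd. Over a component of $X$ there is an odd number of isomorphic components of $Y$. After filtering the group, we may thus assume that $Y$ is connected and given by $y^n=g$, with $n$ an odd prime.

Put $D=\frac12\dv\xi$, $k_o=\ord_og$ and $E_j=\sum_o[jk_o/n]\,o$, where $[\,\cdot\,]$ denotes the nearest integer. The divisor $\frac12\dv f^*\xi$ is $f^*D$ plus $\frac{n-1}2$ times each ramification point. Its sections are therefore the sums $\sum_{|j|<n/2}\phi_jy^j$ with $\phi_j\in H^0(X,D+E_j)$. We have $E_{-j}=-E_j$, and Riemann--Roch gives $h^0(D+E_j)-h^0(D-E_j)=\deg E_j$. Hence
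$$\Par(Y)-\Par(X)\equiv\sum_o\sum_{j=1}^{(n-1)/2}[jk_o/n].$$
Write $jk_o=n[jk_o/n]+r_j$. If $n$ divides $k_o$, all the $r_j$ vanish. Otherwise the $|r_j|$ are a permutation of $1,\dots,\frac{n-1}2$, whose sum is $\eps(n)$. The inner sum is thus congruent to $k_o\eps(n)$ at an unbranched point and to $(k_o+1)\eps(n)$ at a branch point. Since $\sum k_o=0$, the parity changes by $\eps(n)$ for each branch point. The sum $\sum\eps(\kappa_o)$ changes by the same amount.
\end{proof}

\section{The translation structure for arbitrary residues}\label{sec:translation}

We first set up coordinates near the boundary of $\overline{\mathcal M}_{0,p+2}$. They are an explicit genus zero form of the plumbing coordinates of \cite{BCGGM}. We then use them to extend the analysis of \cite[Sections~3 and~4]{CGPT} to all nonzero residues.

\subsection{Coordinates near a stable tree}\label{sub:chart}

Let $\Gamma$ be a stable tree whose legs are the $p+2$ marked points, and choose one leg as the root. For each vertex $v$, take a sphere with a coordinate $\zeta_v$ in which the special point leading to the root is $\infty$ and two other special points are $0$ and $1$. Let $m$ be the collection of the positions of all remaining special points. If an edge $e$ is attached to $v$ at $\zeta_v=q_e$ and leads away from the root to $v'$, glue the two spheres by $\zeta_v=q_e+s_e\zeta_{v'}$. Then $(m,s)$ are algebraic coordinates on a neighborhood in $\overline{\mathcal M}_{0,p+2}$ of the boundary stratum $\{s=0\}$ of $\Gamma$.

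In the coordinate $\zeta$ of the root vertex, a differential $\omega\in\cH(\mu)$ is $c\,d\zeta$ times a quotient of monic polynomials. Substituting the gluing relations gives
$$\omega=c_v\,\eta_v(m,s)$$
on the sphere of $v$. Here $c_v$ is $c$ times a Laurent monomial in $s$. Away from the special points, $\eta_v$ is regular in $(m,s)$ and nonzero, including at $s=0$. The form $\eta_v(m,0)$ lies in a stratum $\cH(\mu_v)$, and we call its marked zeros and poles those of $v$. The values of $\kappa$ at the two ends of an edge are opposite. The edge is \emph{horizontal} if they vanish. Otherwise it is a zero of its \emph{upper} end $v$, with $\kappa=\kappa_e>0$, and a pole of its \emph{lower} end $v'$, and the substitution gives
\begin{equation}\label{eq:scales}
c_{v'}=c_v\,s_e^{\kappa_e}.
\end{equation}
If the $c_v$ are regarded as independent variables in $\CC^*$, then $(m,(c_v))\mapsto(c_v\eta_v(m,0))_v$ is an isomorphism onto $\prod_v\cH(\mu_v)$.

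\begin{lem}\label{lem:tree}
One of the following holds.
\begin{enumerate}
\item The tree has exactly one horizontal edge, and every vertex has one zero.
\item No edge is horizontal, one vertex $v_0$ has two zeros, and every other vertex has one zero.
\end{enumerate}
In the second case, the path from $z_1$ to $z_2$ goes up to $v_0$ and then down. Moreover, the loops around all poles but one of each vertex form a basis of the homology of the sphere punctured at the poles of $\omega$.
\end{lem}

\begin{proof}
Each vertex has a zero, because three or more negative integers cannot sum to $-2$. If there are $V$ vertices and $H$ horizontal edges, the vertices have $V+1-H$ zeros in total. This gives the dichotomy. In the second case, following zeros downward from $v_0$ produces two paths, which must end at the two legs $z_1$ and $z_2$.

There are $p-1$ chosen loops. The loops around the special points of a vertex sum to zero, and a loop around a zero is either trivial or a loop around a pole of a lower vertex. By induction from the bottom, the chosen loops generate all these loops. They therefore form a basis.
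\end{proof}

In the second case, the equation $\res\omega=\lambda$ is thus equivalent to the system
\begin{equation}\label{eq:system}
c_v\,R_v(m,s)=\lambda_v\qquad\text{for all }v .
\end{equation}
Here $\lambda_v$ is a vector of partial sums of $\lambda$, the map $R_v$ is regular near $s=0$, and $R_v(m,0)$ lists all residues but one of $\eta_v(m,0)$. Moreover, for a path from $z_1$ to $z_2$ that follows the tree,
\begin{equation}\label{eq:limit}
\tau/c_{v_0}\longrightarrow\tau\big(\eta_{v_0}(m,0)\big)
\end{equation}
as $s\to0$ with bounded arguments, locally uniformly in $m$. Indeed, $c_v/c_{v_0}\to0$ for the other vertices of the path. On the neck of an edge $e$ with upper end $v$ and local coordinate $\zeta$, we have $|\omega|=O(|c_v\zeta^{\kappa_e-1}d\zeta|)$, so small necks contribute little.

\subsection{The punctures}

\begin{prop}\label{prop:punctures}
For $\lambda\neq0$, the punctures of $\cF_\lambda$ are the following.
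\begin{enumerate}
\item Let $\pi$ be a balanced partition of $P$, and let $\ell=\lcm\{b_S-1\mid S\in\pi,\ |S|\geq2\}$. There are
$$\frac1\ell\ \Xi\big(x_1,x_2;(b_S)_{S\in\pi}\big)\prod_{S\in\pi}w(S)$$
corresponding collision points, each of order $\ell-1$.
\item For each decomposition $P=I\sqcup J$ with $b_I=x_1$, there are $N_1(I)N_2(J)$ simple poles, each with residue $\lambda_J$.
\item Let $P=I\sqcup J\sqcup K$ with $y_1=x_1-b_I>0$ and $y_2=x_2-b_J>0$. Let $\ell$ be the least common multiple of $y_1$ (if $I\neq\emptyset$) and $y_2$ (if $J\neq\emptyset$), with $\ell=1$ if $I=J=\emptyset$. There are
$$\frac1\ell\ \alpha_1(I)\,\alpha_2(J)\ \Xi(y_1,y_2;b|_K)$$
corresponding poles, each of order $\ell+1$ and with residue $\ell(\lambda_J/y_2-\lambda_I/y_1)$.
\end{enumerate}
In particular, $\omega_\lambda$ is even whenever $\mu$ is even.
\end{prop}

\begin{proof}
A puncture has a limit in $\overline{\mathcal M}_{0,p+2}$, with some tree $\Gamma$. Let $h_v$ be the order of $c_v$ at the puncture. If $v$ has one zero, its limit form has a nonzero residue. The corresponding period of $\omega$ is constant on $\cF_\lambda$, so $h_v=0$. By \eqref{eq:scales}, $h$ increases strictly when we go down an edge.

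Suppose that $\Gamma$ has a horizontal edge. Then $h=0$, so there is no other edge. The two vertices carry $(z_1,I)$ and $(z_2,J)$, with $b_I=x_1$. At $s=0$, the variables $(c,m)$ parametrize the pairs of single-zero differentials with opposite residues at the node. The residual map is \'etale on this space, and its fiber over $\lambda$ has $N_1(I)N_2(J)$ points. At each of them, $s$ is a coordinate on the closure of $\cF_\lambda$. By \eqref{eq:tau}, the residue of $d\tau$ there is $-\lambda_I=\lambda_J$. It is nonzero, being up to sign the residue at the node. Since $\omega=O(d\zeta/\zeta)$ on the neck, we have $\tau=O(\log|s|)$, so the pole is simple. This is case (2).

Suppose now that no edge is horizontal. Since $h_v=0$ for $v\neq v_0$, the tree is a star centered at $v_0$. We have $h_{v_0}\neq0$, as otherwise the puncture would have a limit in $\cH(\mu)$. If $h_{v_0}>0$, then $v_0$ is the lowest vertex and carries $z_1$ and $z_2$. The periods around its poles tend to zero, so they vanish. These poles thus define a balanced partition $\pi$ as in (1), in which singletons are legs and the other blocks are leaves of $\Gamma$. If $h_{v_0}<0$, then each leaf is lower than $v_0$ and carries $z_1$ or $z_2$. This gives a decomposition as in (3), with $K$ the set of poles of $v_0$.

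To count these punctures, put $\theta=c_{v_0}$ in case (1) and $\theta=c_{v_0}^{-1}$ in case (3). In case (1) we have $\lambda_{v_0}=0$. So in both cases, \eqref{eq:system} and \eqref{eq:scales} become
$$R_{v_0}(m,s)=\theta\lambda_{v_0},\qquad c_vR_v(m,s)=\lambda_v,\qquad s_e^{\kappa_e}=\theta\,c_v^{\mp1},$$
where $v$ runs over the leaves and $e$ is the edge of $v$. At $\theta=s=0$, a solution of the first two groups of equations consists of a residueless differential on $v_0$, up to scale, and a point of a finite isoresidual fiber for each leaf. These solutions are nondegenerate, because residual maps are submersions. Near each of them we can therefore solve for $m$ and the $c_v$ in terms of $(\theta,s)$.

After multiplying each $s_e$ by a unit, the remaining equations read $s_e^{\kappa_e}=\theta$. This curve has $\frac1\ell\prod\kappa_e$ branches, where $\ell=\lcm(\kappa_e)$, and $\theta$ has order $\ell$ on each of them. This gives the stated numbers. The limit in \eqref{eq:limit} is nonzero by Section~\ref{sub:periods}, so $d\tau$ has order $\ell-1$ in case (1) and $-\ell-1$ in case (3). In case (3), we may scale the coordinate in \eqref{eq:tau} so that $q_j$ has order $\ell/y_1$, $-\ell/y_2$ or $0$ for $j$ in $I$, $J$ or $K$ respectively. This gives the residue.

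If $\mu$ is even, then case (2) does not occur and every $\ell$ is odd.
\end{proof}

\subsection{Saddle connections}

Here all collision points count as singularities, including those of order $0$.

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{thm:all}]
Part (1) follows from Section~\ref{sub:periods} and Proposition~\ref{prop:punctures}. For part (2), take a saddle connection of $\bF_\lambda$. After a rotation, we may assume that it is horizontal and parametrized by $u\in(0,L)$.

At its initial point, the residueless form on $v_0$ has a saddle connection from $z_1$ to $z_2$, namely a shortest path. For small $u$, this deforms to a saddle connection $\gamma$ of the differential with parameter $u$. The period of $\gamma$ tends to $0$ with $u$, so it equals $u$. In the same way, for $u$ near $L$ there is a saddle connection $\gamma'$ from $z_1$ to $z_2$ of period $u-L$.

Both persist for all $u\in(0,L)$. To see this, cut the surface into half-planes and strips along the critical leaves of a general direction. A small change of $u$ alters only the real parts of the periods. It is realized by affine maps of the strips that preserve imaginary parts, and these maps preserve horizontal saddle connections.

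Since $\gamma$ and $\gamma'$ are distinct and horizontal, they form a simple closed curve. Its period is $L$, which is therefore the sum of the residues on one side. In particular, only finitely many directions carry saddle connections of $\bF_\lambda$, and each direction carries finitely many.
\end{proof}

\section{Degenerations of isoresidual curves}\label{sec:degeneration}

Fix $\lambda\neq0$ and a generic $\nu\in\cR_p$, and put $\lambda(t)=\lambda+t\nu$. Every nontrivial partial sum of $\lambda(t)$ has order $0$ or $1$ at $t=0$. In this section we determine the limit of $\cF_{\lambda(t)}$ as $t\to0$.

\subsection{Types}\label{sub:types}

A \emph{type} is a tree $\Gamma$ without horizontal edges, together with rational numbers $h_v$, such that $h$ increases strictly down each edge and each limit $\rho_v=\lim_{t\to0}t^{-h_v}\lambda(t)_v$ exists. We regard $\rho_v$ as a configuration of residues for $\cH(\mu_v)$. Substitute
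$$c_v=t^{h_v}\hat c_v,\qquad s_e=t^{(h_{v'}-h_v)/\kappa_e}\hat s_e,$$
where $v$ and $v'$ are the upper and lower ends of $e$. Let $u$ be a root of $t$ for which all these powers of $t$ are integral powers of $u$. The equations
$$\hat c_v\,R_v(m,s)=t^{-h_v}\lambda(t)_v$$
define a variety $\cU$ in the variables $u$, $m$ and $\hat c,\hat s_e\in\CC^*$, where $\hat c$ is the value of $\hat c_v$ at the root. For $u\neq0$, its fiber is an open subset of $\cF_{\lambda(t)}$.

By \eqref{eq:scales}, the map $(\hat c,\hat s)\mapsto(\hat c_v)_v$ is an isogeny of tori with kernel $\prod_e\ZZ/\kappa_e$. Since residual maps are submersions, we obtain the first two statements below. The third follows from \eqref{eq:limit}.
\begin{itemize}
\item The map $u\colon\cU\to\CC$ is smooth along its central fiber $U(\Gamma,h)$.
\item The curve $U(\Gamma,h)$ is an unramified cover, with group $\prod_e\ZZ/\kappa_e$, of $\prod_v\cF_{\rho_v}$. This product is a finite union of copies of the curve $\cF_{\rho_{v_0}}$.
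\item The forms $t^{-h_{v_0}}\omega_{\lambda(t)}$ converge on $U(\Gamma,h)$ to the pullback of $\omega_{\rho_{v_0}}$. We call it the \emph{limit form}.
\end{itemize}
A type is \emph{essential} if $U(\Gamma,h)\neq\emptyset$ and $\rho_{v_0}\neq0$.

\begin{lem}\label{lem:types}
For an essential type, $h$ takes values in $\{0,1\}$. The essential types correspond to the following data, when the indicated degree is nonzero.
\begin{enumerate}
\item \emph{Lower types} ($h_{v_0}=1$): a balanced partition $\pi$ of $P$ with $|\pi|\geq2$. The curve $U(\Gamma,h)$ covers $\cF_{(\nu_S)_{S\in\pi}}(x_1,x_2;(b_S)_{S\in\pi})$ with degree $\prod_{S\in\pi}w(S)$.
\item \emph{Upper types} ($h_{v_0}=0$): a decomposition $P=A\sqcup B\sqcup C$ with $y_1=x_1-b_A>0$, $y_2=x_2-b_B>0$ and $\lambda|_C\neq0$, together with balanced partitions $\pi_1$ of $A$ and $\pi_2$ of $B$. The curve $U(\Gamma,h)$ covers $\cF_{\lambda|_C}(y_1,y_2;b|_C)$ with degree $d_1d_2$, where $d_i=1$ if $\pi_i$ is empty, and otherwise
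$$d_i=y_i\,(a_i)_{|\pi_i|-1}\prod_{S\in\pi_i}w(S).$$
\end{enumerate}
\end{lem}

\begin{proof}
Every $\rho_v$ is nonzero, by assumption for $v_0$ and by Section~\ref{sub:periods} for the other vertices. Hence $h_v\in\{0,1\}$. If $h_v=0$, the poles of $v$ are legs, and their residues are the $\lambda_j$. If $h_v=1$, the zeros of $v$ are legs. In that case the sets $S$ of marked poles lying beyond the poles of $v$ form a partition of $P$. It is balanced because the corresponding periods are $O(t)$, and the residues of $v$ are the generic numbers $\nu_S$.

If $h_{v_0}=1$, then $v_0$ carries $z_1$ and $z_2$, and every other vertex is a leaf above it. A leaf with poles $S$ contributes $N(b|_S;\lambda|_S)$ points and an edge with $\kappa_e=b_S-1$. This gives (1).

If $h_{v_0}=0$, let $C$ be the set of poles of $v_0$. Each zero of $v_0$ is either the leg $z_i$ or an edge with $\kappa_e=y_i$ leading to a vertex that carries $z_i$. The other poles of that vertex are legs or lead to leaves, and they define $\pi_i$. The vertex has $|\pi_i|+1$ poles with generic residues, so it contributes $(a_i)_{|\pi_i|-1}$ points. This gives (2).
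\end{proof}

\subsection{Stable reduction}

In the rest of this section $\mu$ is even, so no edge is horizontal and every $\kappa_e$ is odd. The limit forms of essential types are then even, by Proposition~\ref{prop:punctures}. Let $r$ be the product of the odd positive integers smaller than $b$.

\begin{prop}\label{prop:stable}
After the base change $t=u^r$, the curves $\bF_{\lambda(t)}$, marked with their unordered punctures, extend to a family of possibly disconnected stable curves with the following properties.
\begin{enumerate}
\item The normalization of the central fiber is the smooth compactification of the disjoint union of the curves $U(\Gamma,h)$ over all essential types.
\item Every node joins an upper component to a lower component. If the upper limit form has order $\kappa-1$ at the node, then $\kappa>0$, the lower limit form has order $-\kappa-1$, and the family has local equation $\zeta\zeta'=u^{r/\kappa}$.
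\end{enumerate}
If $\lambda$ is generic, no base change is needed and the central fiber is $\bF_\lambda$.
\end{prop}

\begin{proof}
The components of $\cF_{\lambda(t)}$ are hyperbolic, since they inject into $\mathcal M_{0,p+2}$. So a stable model $\cX$ exists after a base change whose degree $r'$ is a multiple of $r$.

\emph{Every component comes from an essential type.} Let $Y$ be a component of the central fiber and $Y^\circ$ the complement of its special points. By stability, $Y^\circ$ is hyperbolic and $\pi_1(Y^\circ)$ injects into the fundamental group of a nearby fiber $\cF_{\lambda(t)}$.

The rational map $\cX\dashrightarrow\overline{\mathcal M}_{0,p+2}$ sends the generic point of $Y$ to the stratum of some tree $\Gamma$. Put $h_v=\ord_Y(c_v)/r'$. Then $\hat c$ and the $\hat s_e$ are units at the generic point of $Y$. Hence $(\Gamma,h)$ is a type, and $\cX\dashrightarrow\cU$ is defined at all but finitely many points of $Y$. This map does not contract $Y$. If it did, every loop of $Y^\circ$ could be moved into a small disk of a nearby fiber of $\cU$, and would be null-homotopic in $\cF_{\lambda(t)}$.

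The birational map therefore identifies the local ring of $Y$ with that of a component $U$ of $U(\Gamma,h)$. A small loop around a point of $U$ is null-homotopic in nearby fibers, so $U\subset Y^\circ$. If $\rho_{v_0}=0$, then $U$ is an unramified cover of $\CC^*$, which contradicts hyperbolicity. So the type is essential.

\emph{Every essential type appears.} Let $U$ be a component of $U(\Gamma,h)$ for an essential type. Since $\rho_{v_0}\neq0$, the cross-ratio of some four special points of $v_0$ is nonconstant on $U$. It is the limit of a cross-ratio of four marked points, which maps $\cF_{\lambda(t)}$ to $\CC\setminus\{0,1\}$. For a cofinite subset $U'\subset U$, the image of $\pi_1(U')$ in $\pi_1(\CC\setminus\{0,1\})$ has finite index. Hence its image in $\pi_1(\cF_{\lambda(t)})$ is not cyclic. If $\cU\dashrightarrow\cX$ contracted $U$, this image would factor through a disk, a punctured disk or an annulus. So $U$ is birational to a component of the central fiber. The valuation along that component determines the type and $U$, so the correspondence is bijective.

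\emph{Descent.} For essential types, all exponents in Section~\ref{sub:types} lie in $\frac1r\ZZ$. The Galois group of $t^{1/r'}$ over $t^{1/r}$ acts on $\cX$ and fixes the functions $m,\hat c,\hat s$. It thus acts trivially on the central fiber. The classifying map to the deformation space of this fiber is then invariant, and $\cX$ descends to the base $u=t^{1/r}$. This proves (1). For generic $\lambda$, the only essential type is the trivial tree with $h=0$, and the same argument applies with $r=1$.

\emph{Nodes.} Near a node $\zeta\zeta'=u^k$, the divisor of $\omega_{\lambda(t)}$ is supported on the central fiber. So $\omega_{\lambda(t)}$ is a unit times $u^j\zeta^\kappa\,d\zeta/\zeta$. The integer $\kappa$ is odd because the limit forms are even, and after exchanging the branches we may assume $\kappa>0$. The orders of vanishing along the two branches are $j$ and $j+k\kappa$. Both lie in $\{0,r\}$, so $j=0$ and $k\kappa=r$. This proves (2). For generic $\lambda$ there is no lower component, hence no node.
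\end{proof}

The following additivity is familiar from the theory of spin curves \cite{Co}.

\begin{cor}\label{cor:additive}
For small $t\neq0$, we have $\Phi(\cF_{\lambda(t)})=\sum d\cdot\Phi(\cF_{\rho_{v_0}})$. The sum is over the essential types, and $d$ is the degree given in Lemma~\ref{lem:types}.
\end{cor}

\begin{proof}
A vanishing cycle has odd index $\pm\kappa$. The quadratic form therefore vanishes on the isotropic subspace $W$ spanned by the vanishing cycles. Its Arf invariant is that of the induced form on $W^\perp/W$, which is the sum of the parities of the limit forms. The two branches of a node contribute $\eps(\kappa)+\eps(-\kappa)\equiv0$, so $\Phi$ is additive as well. We conclude by Lemma~\ref{lem:cover}.
\end{proof}

\section{The parity of the spin structure}\label{sec:parity}

In this section $\mu$ is even, and congruences are modulo $2$.

\subsection{A congruence from pencils of residues}

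\begin{prop}\label{prop:pencil}
For $p\geq2$ and generic $\lambda$, we have
$$\Phi(\cF_\lambda)\equiv\sum_{\{S,T\}}\varphi(x_1;b_S,b_T),$$
where the sum is over the partitions of $P$ into two blocks with $|S|,|T|\leq2$.
\end{prop}

Step~3 below is the algebraic form of Rokhlin's congruence \cite{Ro}; compare \cite{At,Li}. Step~4 is the usual computation of the class $\kappa_1$ on a family of differentials; see for instance \cite{CCM}.

\begin{proof}
For $p=2$, the curve $\bF_\lambda=\overline{\mathcal M}_{0,4}$ is rational, so its parity is zero. By Proposition~\ref{prop:punctures}, it has three punctures with $|\kappa|$ equal to $b-1$, $|x_1-b_1|$ and $|x_1-b_2|$, and all other punctures are double poles. Hence $\Phi(\cF_\lambda)\equiv\varphi(x_1;b_1,b_2)$. Assume now that $p\geq3$.

\emph{Step 1: the surface.} Choose a plane $\Pi\subset\cR_p$ containing $\lambda$ that meets the $n=2^{p-1}-1$ resonance hyperplanes in distinct lines. The quotient of $\res^{-1}(\Pi\setminus\{0\})$ by scaling is a family of isoresidual curves over $\PP(\Pi)$. Let $\cB\to\PP(\Pi)$ be the Galois cover with group $(\ZZ/r)^{n-1}$ that has ramification index $r$ over the $n$ resonant points and is unramified elsewhere. Its degree $D$ is odd. By Proposition~\ref{prop:stable}, the family has a stable model over $\cB$. Let $f\colon\cX\to\cB$ be the minimal resolution of its total space. This surface may be disconnected, which does not affect the formulas below.

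Let $F\simeq\bF_\lambda$ be a fiber above $[\lambda]$, and let $Y$ be the union of the lower components of all fibers. The curve $Y$ is smooth. For each node $e$ of the stable model, let $\kappa_e$ be as in Proposition~\ref{prop:stable}, and put $k_e=r/\kappa_e$, an odd integer. The resolution replaces the node by a chain of $(-2)$-curves $E_{e,1},\dots,E_{e,k_e-1}$, numbered from the upper end. The fibers of $f$ are reduced and have $\delta=\sum_ek_e$ nodes in total.

The forms $\omega_\rho$ are homogeneous of degree one in $\rho\in\Pi$. They define a rational section of $K_f\otimes f^*M$, where $K_f$ is the relative canonical bundle and $M$ is the pullback of $\mathcal O(1)$ to $\cB$. Its divisor is
\begin{equation}\label{eq:divisor}
\sum_\Sigma(\kappa_\Sigma-1)\Sigma+rY+\sum_{e,j}j\kappa_eE_{e,j}.
\end{equation}
Here the curves $\Sigma$ are traced by the punctures. They are \'etale over $\cB$, pairwise disjoint, and disjoint from the $E_{e,j}$.

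\emph{Step 2: a characteristic curve.} The degree of $K_\cB\otimes M^{-1}$ is odd and ${\rm Pic}^0(\cB)$ is divisible. So this bundle has a rational section whose divisor is congruent to the point $f(F)$. Multiplying the two sections gives a rational two-form $\Omega$ on $\cX$ with
$$\dv\Omega\equiv Z:=F+Y+\sum_e\sum_{j\text{ odd}}E_{e,j}.$$
Since $k_e$ is odd, the components of $Z$ are pairwise disjoint. Each node contributes $-1$ to $Y^2$, so
$$Z^2=\sum_e\big(-1-(k_e-1)\big)=-\delta .$$

Let $\cL$ be the line bundle of the divisor $\frac12(\dv\Omega+Z)$, so that $2\cL=K_\cX+Z$. Take a component of $F$ or of $Y$. After multiplication by an even power of a local coordinate on $\cB$, the form $\Omega$ has a simple pole along it. The Poincar\'e residue is a constant multiple of $\omega_\lambda$ or of the limit form, and $\cL$ restricts to half the divisor of this residue. On each $E_{e,j}\subset Z$, the bundle $\cL$ has degree $-1$. Therefore
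$$h^0(\cL|_Z)\equiv\Par(F)+\Par(Y).$$

\emph{Step 3: reduction to an Euler characteristic.} Consider the exact sequence
$$0\to K_\cX\otimes\cL^{-1}\to\cL\to\cL|_Z\to0 .$$
By Serre duality, the map $H^1(K_\cX\otimes\cL^{-1})\to H^1(\cL)$ is a bilinear form on its source. It is given by the cup product of classes of degree one, so it is skew-symmetric and has even rank. The long exact sequence gives
$$h^0(\cL|_Z)\equiv h^0(\cL)-h^2(\cL)+h^1(\cL)\equiv\chi(\cL).$$
We have $K_\cX^2=K_f^2+2\chi(F)\chi(\cB)$ and $c_2(\cX)=\chi(F)\chi(\cB)+\delta$. Riemann--Roch and Noether's formula then give
$$\chi(\cL)=\frac{K_\cX^2+c_2(\cX)}{12}+\frac{Z^2-K_\cX^2}8=-\frac{K_f^2+\delta}{24}.$$

\emph{Step 4: intersection numbers.} The divisor \eqref{eq:divisor} is numerically equivalent to $K_f+DF$. We have $\Sigma^2=-K_f\cdot\Sigma$ by adjunction, so intersecting with $\Sigma$ gives
$$\kappa_\Sigma\,K_f\cdot\Sigma=(rY-DF)\cdot\Sigma .$$
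We also have $K_f\cdot E_{e,j}=0$, and the orders of the forms on $F$ and $Y$ give
$$K_f\cdot F=\sum_\Sigma(\kappa_\Sigma-1)\,\Sigma\cdot F,\qquad K_f\cdot Y=\sum_\Sigma(\kappa_\Sigma-1)\,\Sigma\cdot Y-\sum_e\kappa_e .$$
Intersecting \eqref{eq:divisor} with $K_f$ and adding $\delta=\sum_er/\kappa_e$, we obtain
$$K_f^2+\delta=r\sum_{o\in Y}\Big(\kappa_o-\frac1{\kappa_o}\Big)-D\sum_{o\in F}\Big(\kappa_o-\frac1{\kappa_o}\Big),$$
where the first sum includes the nodes, at which $\kappa_o=-\kappa_e$. Now $\kappa-1/\kappa=8\eps(\kappa)/\kappa$, and the numbers $3,r,D,\kappa_o$ are odd. Hence $\chi(\cL)\equiv\sum_{o\in F\sqcup Y}\eps(\kappa_o)$. Together with Steps 2 and 3, this gives
$$\Phi(F)\equiv\Phi(Y).$$

\emph{Step 5: the lower components.} Each resonant point of $\PP(\Pi)$ has an odd number of preimages in $\cB$. It corresponds to a partition $\{S,T\}$ of $P$, which gives its only lower type. There $w(S)=(b_S-1)_{|S|-1}$, and this is odd exactly when $|S|\leq2$. By Lemmas~\ref{lem:cover} and~\ref{lem:types} and the case $p=2$, the resonant point contributes $w(S)w(T)\varphi(x_1;b_S,b_T)$ to $\Phi(Y)$. The proposition follows.
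\end{proof}

\subsection{Generic residues}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Generic fibers of strata without simple poles are connected by \cite[Theorem~1.7]{CGPT}, and the genus is positive by Theorem~\ref{thm:rational}. It remains to add $\sum_o\eps(\kappa_o)$ to the formula of Proposition~\ref{prop:pencil}.

The number $(a)_{p-2}$ of collision points is even. By Proposition~\ref{prop:punctures}, the number of poles attached to $(I,J,K)$ is even unless $|I|,|J|\leq1$ and $|K|\leq2$. In that case it is congruent to $\Xi(y_1,y_2;b|_K)$. For $p\geq5$ there is no such decomposition, and the sum in Proposition~\ref{prop:pencil} is empty. This proves (1).

Let $p\in\{3,4\}$. If $I$ and $J$ are both nonempty, we expand
$$\eps(\lcm(y_1,y_2))\equiv\eps(y_1)+\eps(y_2)+\eps(\gcd(y_1,y_2)).$$
Fix $I=\{i\}$ with $y_1=x_1-b_i>0$. Put $H_k=1$ if $b_k<y_1$ and $H_k=0$ otherwise, and set $\Xi=0$ when $y_2<0$. By \eqref{eq:Xi}, we have $\Xi\equiv1+H_k$ for $K=\{k\}$ and $\Xi\equiv H_k+H_l$ for $K=\{k,l\}$. The total coefficient of $\eps(x_1-b_i)$ is therefore
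$$(1+H_k)+(1+H_l)+(H_k+H_l)\equiv0$$
for $p=3$. For $p=4$ it is the sum of $H_k+H_l$ over the three pairs in $P\setminus\{i\}$, which is also even. The terms $\eps(x_2-b_j)$ cancel in the same way. What remains of $\sum_o\eps(\kappa_o)$ is the sum in \eqref{eq:generic}.

The sum in Proposition~\ref{prop:pencil} has three terms, and
$$\eps(x_1-b_S)-\eps(x_1-b_T)=(x_1-x_2)(b_T-b_S)/8 .$$
For $p=3$, take $S$ to be the singleton; then $\sum(b_T-b_S)=b$. For $p=4$, take $S$ to contain $1$; then $\sum(b_T-b_S)=b-4b_1$, and $(x_1-x_2)b_1/2$ is even. Since $(x_1-x_2)b/8=\eps(x_1)-\eps(x_2)$, in both cases
$$\Phi(\cF_\lambda)\equiv\eps(b-1)-\eps(x_1)-\eps(x_2)=\frac{a_1a_2}4 .$$
This proves (2).
\end{proof}

\subsection{Arbitrary residues}

\begin{proof}[Proof of part (3) of Theorem~\ref{thm:all}]
Call a balanced partition a \emph{matching} if all its blocks have at most two elements. Let $\sigma(A)$ be the number of matchings of $A$ modulo $2$. A matching exists only if opposite nonzero residues occur equally often in $A$. A pair of opposite values that occur $k$ times each contributes a factor $k!$. If the residue $0$ occurs $k$ times, it contributes the number of involutions of $k$ points, which is even for $k\geq2$. So $\sigma(A)=1$ exactly when $A$ is symmetric. Reducing \eqref{eq:N} modulo $2$ shows that $w(S)\equiv\sigma(S)$ for every nonempty balanced set $S$.

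We apply Corollary~\ref{cor:additive}, and we evaluate its left side and its lower terms by Proposition~\ref{prop:pencil}. The lower terms add up to
$$\sum_{\{S,T\}\text{ balanced}}g(S)\,g(T)\,\varphi(x_1;b_S,b_T),$$
where $g(S)$ is the sum of $\prod\sigma(S')$ over the partitions of $S$ into one or two blocks $S'$. A matching of $S$ with $k$ blocks is counted $2^{k-1}$ times in $g(S)$. Hence $g(S)$ is odd exactly when $|S|\leq2$. The lower terms thus cancel the terms of the left side for which $\lambda_S=0$.

For an upper type, the factor $(a_i)_{|\pi_i|-1}$ is even when $|\pi_i|\geq2$. The degrees of the types with given $A$ and $B$ therefore add up to $\sigma(A)\sigma(B)$ modulo $2$.

For a balanced set $C$ and positive odd integers $y_1,y_2$ with sum $b_C$, put
$$\Phi(y_1,y_2;C)=\Phi\big(\cF_{\lambda|_C}(y_1,y_2;b|_C)\big),\qquad\Psi(y_1,y_2;C)=\sum_{\{S,T\}}\varphi(y_1;b_S,b_T).$$
The sum is over the partitions of $C$ with $|S|,|T|\leq2$ and $\lambda_S\neq0$. We set both functions equal to zero if $\lambda|_C=0$ or if some $y_i$ is negative. We have shown that
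$$\Psi(x_1,x_2;P)\equiv\sum_{P=A\sqcup B\sqcup C}\sigma(A)\sigma(B)\,\Phi(x_1-b_A,x_2-b_B;C),$$
and the same identity holds with any $(y_1,y_2;C)$ in place of $(x_1,x_2;P)$.

For $A\neq\emptyset$, the sum $\sum_{A=A'\sqcup A''}\sigma(A')\sigma(A'')$ is even, as we see by exchanging $A'$ and $A''$. The transformation that takes $\Phi$ to $\Psi$ is therefore an involution modulo $2$, and
$$\Phi(x_1,x_2;P)\equiv\sum_{P=A\sqcup B\sqcup C}\sigma(A)\sigma(B)\,\Psi(x_1-b_A,x_2-b_B;C).$$
This is \eqref{eq:all}.
\end{proof}

\begin{ex}\label{ex:odd}
Let $p\geq3$ be odd and $\mu=(2,6p-4,-6,\dots,-6)$. Let $\lambda$ consist of a triple with sum zero and of pairs of opposite residues, and be otherwise general. The last sum in \eqref{eq:all} has three terms, in which $S\sqcup T$ is the triple. Each equals $\varphi(3;6,12)\equiv1$.

All the counts in Proposition~\ref{prop:punctures} are even. For collision points, this holds because $P$ is not a disjoint union of two symmetric sets. For poles we have $I=\emptyset$. Then $\Xi$ is even if $|K|\geq2$, and $N_2(J)\equiv\sigma(P)=0$ if $|K|=1$. So $(\bF_\lambda,\omega_\lambda)$ has odd parity for every odd $p$.
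\end{ex}

\section{The genus of generic isoresidual curves}\label{sec:genus}

In this section $\mu$ need not be even, and $1\leq a_1\leq a_2$ unless stated otherwise. By \cite[Theorem~1.2]{CGPT}, all components of all generic fibers have the same genus. This genus is zero exactly when $\chi(\bF_\lambda)>0$.

\subsection{Cyclic covers in the limit}

\begin{lem}\label{lem:cyclic}
Let $p\geq3$ and $b_j\geq2$. Put $\kappa=b-b_j-1$ and $n_j=\min(x_1,x_2,b_j,b-b_j)$. There is a connected cyclic cover $Y_j\to\mathbb{CP}^1$ of degree $\kappa$ with the following properties.
\begin{enumerate}
\item It is totally ramified over $n_j-1$ points, and it has one further branch point for each $i\in\{1,2\}$ with $x_i>b_j$.
\item The sum of the genera of the components of a generic fiber is at least $(\kappa-1)_{p-3}\,g(Y_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\lambda$ on the hyperplane $\lambda_j=0$ and on no other resonance hyperplane. Consider the lower type of the partition $\{\{j\},P\setminus\{j\}\}$, and root its tree at a pole of the upper vertex. Up to a factor that depends only on that vertex,
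$$\eta_{v_0}=\zeta^{a_1}(\zeta-1)^{a_2}(\zeta-q)^{-b_j}d\zeta .$$
Its residue at $q$ is a constant multiple of the polynomial $Q(q)=(d/dq)^{b_j-1}\big(q^{a_1}(q-1)^{a_2}\big)$, which has degree $\kappa$. So $U(\Gamma,h)$ consists of $(\kappa-1)_{p-3}$ copies of the curve $\hat s^{\kappa}Q(q)=1$, $q\neq0,1$. Let $Y_j$ be the smooth compactification of this curve.

The roots of $Q$ other than $0$ and $1$ correspond to residueless differentials. There are $n_j-1\geq1$ of them by \eqref{eq:Xi}, and they are simple because $\res$ is a submersion. In particular, $Y_j$ is connected. If $x_1>b_j$, then $0$ is a root of multiplicity $x_1-b_j<\kappa$, hence a branch point. The same holds at $1$ if $x_2>b_j$. This proves (1).

Since $\cU$ is smooth over the $u$-line, every compact subsurface of $U(\Gamma,h)$ embeds in $\cF_{\lambda(t)}$ for small $t$. This proves (2).
\end{proof}

\subsection{Isoresidual curves of genus zero}

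\begin{proof}[Proof of Theorem~\ref{thm:rational}]
For $p=2$ the curve is $\overline{\mathcal M}_{0,4}$. Let $p\geq3$. We compute $-\chi(\bF_\lambda)$ as the sum of the orders in Proposition~\ref{prop:punctures}. The collision points contribute $a\,(a)_{p-2}$.

Suppose first that $a_1=1$, which is automatic if $a\leq3$. At a pole of $\omega_\lambda$ we have $|K|\leq y_1=2-b_I$, with $K=\emptyset$ for a simple pole. So $P\setminus J$ has one or two elements. The set $P\setminus J=\{k\}$ gives $(a-1)_{p-2}$ poles of order $b_k-1$, and none if $b_k=1$. The set $P\setminus J=\{k,l\}$ gives $(a-1)_{p-3}$ poles of order $b_k+b_l-1$; here $I$ consists of the simple poles among $k$ and $l$. Summing, we find
$$-\chi(\bF_\lambda)=(a-1)_{p-3}\Big((p-3)\big(a-\tfrac p2\big)-2\Big).$$
Since $a\geq p-2$, this is negative exactly when $p=3$ or $a\leq3$.

Suppose now that $a_1\geq2$. We must show that the genus is zero only when $p=3$ and two poles are simple. A connected cyclic cover of the sphere with at least three branch points has positive genus. If $2\leq b_j<x_2$ for some $j$, then $Y_j$ has $b_j+1\geq3$ branch points when $b_j<x_1$, and $x_1\geq3$ branch points otherwise. So the genus is positive by Lemma~\ref{lem:cyclic}. This applies whenever two poles are not simple, since the smaller one has order less than $b/2\leq x_2$.

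If all poles are simple, then \cite[Theorem~1.5]{CGPT} gives
$$-\chi(\bF_\lambda)=a!\,\Big(a-\frac{(a+2)(a+1)}{x_1x_2}\Big).$$
This is positive, because $x_1x_2\geq3(a-1)$ and $a\geq4$.

In the remaining case, one pole has order $b_1\geq x_2$ and the others are simple. Then $n_1=p-1$, so $Y_1$ has at least three branch points if $p\geq5$. For $p=3,4$, the poles of $\omega_\lambda$ are indexed by the ways of distributing the simple poles of $\mu$ between the two zeros. For $p=3$ we get
$$-\chi(\bF_\lambda)=a^2-a_1^2-a_2^2-2\big(a_1a_2+\gcd(a_1,a_2)\big)=-2\gcd(a_1,a_2)<0 .$$
For $p=4$, put $e_1=\gcd(a_1-1,a_2)$ and $e_2=\gcd(a_2-1,a_1)$. Then
\begin{align*}
-\chi(\bF_\lambda)&=a^2(a-1)-\sum_{i=1}^2\Big(a_i(a_i-1)^2+3a_i\big((a_i-1)a_{3-i}+e_i\big)\Big)\\
&=\sum_{i=1}^2a_i\,(a_i-1+2a_{3-i}-3e_i)\ \geq\ 0 .\qedhere
\end{align*}
\end{proof}

\subsection{The top term of the Euler characteristic}

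\begin{proof}[Proof of Theorem~\ref{thm:top}]
In this proof we do not assume $a_1\leq a_2$. The number $-\chi(\bF_\lambda)$ is the sum of $\kappa_o-1$ over the punctures. By Proposition~\ref{prop:punctures}, the number of punctures is $\Xi(x_1,x_2;b|_P)+O(b^{p-2})$. Hence
\begin{equation}\label{eq:chi}
-\chi(\bF_\lambda)=b^{p-1}-\Xi(x_1,x_2;b|_P)-\sum_{I,J,K}\alpha_1(I)\alpha_2(J)\,\Xi(y_1,y_2;b|_K)+O(b^{p-2}).
\end{equation}

Expand \eqref{eq:Xi} using $z+\dots+z^{\beta-1}=(z-z^\beta)/(1-z)$. Without changing the error term, we may then replace $\Xi(y_1,y_2;b|_K)$ and $\alpha_i(I)$ by their leading parts
$$V_K(y_1)=\sum_{L\subset K,\ b_L<y_1}(-1)^{|L|}(y_1-b_L)^{|K|-1},\qquad\bar\alpha_i(I)=(x_i-b_I)\,x_i^{|I|-1}.$$
We have $V_K(y_1)=0$ if $y_1\leq0$. The same holds if $y_2<0$, since $V_K$ is then a difference of order $|K|$ of a polynomial of degree $|K|-1$. Also $\bar\alpha_2(J)=0$ if $y_2=0$. So we may extend the sum to all decompositions with $K\neq\emptyset$.

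Group the terms according to $S=I\sqcup L$, and put $T=P\setminus S$ and $y=x_1-b_S>0$. The only pair $I\subset S$, $J\subset T$ that does not occur is $(S,T)$. The contribution of $S$ is therefore
$$\frac1y\Big(\sum_{I\subset S}\bar\alpha_1(I)(-y)^{|S\setminus I|}\Big)\Big(\sum_{J\subset T}\bar\alpha_2(J)\,y^{|T\setminus J|}\Big)-\frac{\bar\alpha_1(S)\,\bar\alpha_2(T)}y .$$
The sum over $J$ equals $(x_2+y)^{|T|}-b_T(x_2+y)^{|T|-1}$. It vanishes because $x_2+y=b_T$. So the contribution of $S$ is $y\,x_1^{|S|-1}x_2^{|T|-1}$. Substituting this and $V_P(x_1)$ in \eqref{eq:chi} gives $-\chi(\bF_\lambda)=\Theta+O(b^{p-2})$.

For the lower bound, Riemann--Hurwitz gives $2g(Y_j)\geq(n_j-3)(\kappa-1)$ in Lemma~\ref{lem:cyclic}. Apply that lemma to large multiples of an integer point of $\mathcal{SP}_p$. These signatures have no simple poles, so their generic fibers are connected by \cite[Theorem~1.7]{CGPT}. Comparing leading terms gives
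$$\Theta\ \geq\ (b-b_j)^{p-2}\min(x_1,x_2,b_j,b-b_j)$$
for every $j$. By homogeneity and continuity, this holds on all of $\mathcal{SP}_p$. Take $b_j$ to be the second largest pole order. Then $b-b_j\geq b/2\geq b_j$ and $b_j\geq(b-\max_kb_k)/(p-1)$, which gives the lower bound.

For the upper bound, note that $\Theta$ extends to a continuous piecewise polynomial function on the compact slice $b=1$ of the closed cone. It is therefore Lipschitz there. By \eqref{eq:Theta} and the binomial theorem, it vanishes where $x_1=0$ and where some $b_j$ equals $1$. It is symmetric in $x_1$ and $x_2$ because $\chi(\bF_\lambda)$ is, so it also vanishes where $x_2=0$. The distance to the union of these faces is $O(\min(x_1,x_2,1-\max_jb_j))$, and the upper bound follows by homogeneity.
\end{proof}

\end{document}
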